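\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[CR sections for non-rigid metrics]{Existence of CR sections for high powers of semi-positive line bundles with non-rigid metrics over generalized Sasakian CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32V30, 32W10, 32L10}

\begin{abstract}
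Let $L$ be a generalized Sasakian CR line bundle over a compact connected generalized Sasakian CR manifold, and let $h^L$ be an arbitrary Hermitian fiber metric on $L$. We prove that $L$ is big if $h^L$ is positive. If $h^L$ is semi-positive and positive at one point, we prove the same under any one of several weak conditions. One of them is that the Levi form is non-degenerate at a single point, and in this case we also obtain an asymptotic formula. Neither the rigidity of $h^L$ nor conditions $Y(0)$ and $Y(1)$ are assumed.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction and statement of the main results}

Consider a compact CR manifold $X$ of dimension $2n-1$, $n\geq2$. If its Levi form has eigenvalues of both signs, then $X$ has very few CR functions, and one uses the CR sections of the powers of a CR line bundle $L$ instead. The first question is whether $L$ is \emph{big}, that is, whether the space $H^0_b(X,L^k)$ of smooth CR sections has dimension at least $ck^n$ for some $c>0$ and all large $k$. The Morse inequalities of Hsiao and Marinescu~\cite{HM} do not decide this even for positive $L$, because the pencil spanned by the curvature and the Levi form usually contains forms with one negative eigenvalue. Hsiao overcame this difficulty in the presence of a transversal CR flow. The terminology is recalled in section 1.2.

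\begin{thm}[{Hsiao \cite[Theorem 1.15]{H12}}]\label{t-Hsiao}
Let $L$ be a generalized Sasakian CR line bundle over a compact generalized Sasakian CR manifold $X$. Suppose that $L$ has a rigid metric which is semi-positive and is positive somewhere, and that Kohn's conditions $Y(0)$ and $Y(1)$ hold on $X$. Then $L$ is big.
\end{thm}

Conditions $Y(0)$ and $Y(1)$ have since been removed when the flow is isometric. Hsiao and Li~\cite{HL} did this for circle actions; see also Cheng, Hsiao and Tsai~\cite{CHT}. Herrmann, Hsiao and Li~\cite{HHL} proved an embedding theorem when $L$ has an invariant metric which is positive everywhere, in which case the flow lies in a torus. Hsiao and Zhu~\cite[Theorem 1.4]{HZ} proved Morse inequalities for flows which preserve Hermitian metrics on both $L$ and $\C TX$. In these works, and in \cite[Theorem 1.19]{H12}, the fiber metric is rigid or is made rigid by averaging over a compact group.

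In this paper we allow an arbitrary fiber metric, and a flow which need not be isometric. A rigid metric need not exist, even if $L$ is positive (see section 8.1). The generator of the flow is then far from skew-adjoint, and its semi-classical symbol no longer tells us directly where its eigenvalues are.

\subsection{Some standard notations}

The trace norm and the Hilbert--Schmidt norm of an operator are written $\|\cdot\|_1$ and $\|\cdot\|_2$. For a function $g$ on a set $\Sigma\subset\C$ we put
\[\|g\|_\Sigma=\sup_{\zeta\in\Sigma}(1+|\zeta|)^{4n}|g(\zeta)|.\]
The letters $c,C$ denote positive constants independent of $k$.

\subsection{Generalized Sasakian CR manifolds and line bundles}

We follow \cite{H12}. A CR manifold $(X,T^{1,0}X)$ is \emph{generalized Sasakian} if it carries a real vector field $T$ which is transversal to $T^{1,0}X\oplus T^{0,1}X$ and whose flow $\Phi^t$ preserves $T^{1,0}X$. A line bundle $L$ is a \emph{generalized Sasakian CR line bundle} if it is given with local frames, called \emph{rigid frames}, whose transition functions are CR and are annihilated by $T$. The flow then lifts to $L$, and $T$ acts on $L^k$-valued $(0,q)$ forms and commutes with $\db_b$. From now on $X$ is compact and connected, and $T$ and $L$ are fixed.

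Let $\omega_0$ be the real $1$-form which vanishes on $T^{1,0}X\oplus T^{0,1}X$ and satisfies $\omega_0(T)=-1$. Let $h^L$ be a smooth Hermitian fiber metric, and write $|e|^2_{h^L}=\exp(-\phi)$ for a rigid frame $e$. The Levi form and the curvature are the Hermitian forms
\[\cL(U,\ol V)=\frac1{2i}\omega_0([U,\ol V]),\qquad
M^\phi(U,\ol V)=\frac12\,d(\db_b\phi-\pr_b\phi)(U,\ol V)\]
on $T^{1,0}X$. Here $\db_b\phi$ and $\pr_b\phi$ are taken to vanish on $T$. The function
\[f:=T\phi\]
is globally defined, and $h^L$ is called \emph{rigid} if $f$ is constant.

\begin{defn}
The metric $h^L$ is \emph{positive} at $x$ if $M^\phi_x>0$. It is \emph{semi-positive} if there is a bounded open interval $I\ni0$ such that
\begin{equation}\label{e-I}
M^\phi_x+2s\cL_x\geq0\quad\text{for all }x\in X,\ s\in I.
\end{equation}
\end{defn}

A metric which is positive on $X$ is semi-positive, by compactness. We fix a Hermitian metric on $T^{1,0}X$, not necessarily invariant, and use it to compute traces and determinants. Declaring $T$ to be a unit normal vector, we obtain a volume form $dv_X$.

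\subsection{The main results}

Put $A=-\frac ikT$. For $\zeta\in\C$, let $H^0_{b,\zeta}(X,L^k)$ be the space of smooth CR sections annihilated by some power of $A-\zeta$. For an interval $J\subset\R$ put
\[H^0_{b,J}(X,L^k)=\bigoplus_{\re\zeta\in J}H^0_{b,\zeta}(X,L^k)\subset H^0_b(X,L^k).\]
We attach to $L$ the polynomial
\begin{equation}\label{e-P}
P(\zeta)=\int_X\det\big(M^\phi_x+(2\zeta+if(x))\cL_x\big)\,dv_X(x),
\end{equation}
which does not depend on $h^L$ (Lemma~\ref{l-P}).

\begin{thm}\label{main}
Let $L$ be a generalized Sasakian CR line bundle over a compact connected generalized Sasakian CR manifold $X$ of dimension $2n-1$, $n\geq2$. Let $h^L$ be any Hermitian fiber metric which is semi-positive and is positive at some point. Assume one of the following:
\begin{itemize}
\item[(a)] $h^L$ is positive on all of $X$, or at some point of a closed orbit of $T$;
\item[(b)] the Levi form is non-degenerate at some point, or has constant rank, or is semi-definite of a fixed sign on $X$;
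\item[(c)] $h^L$ is rigid, or the flow preserves a probability measure which is absolutely continuous with respect to $dv_X$;
\item[(d)] $P$ is not the zero polynomial.
\end{itemize}
Then $L$ is big. More precisely, if $I$ is as in \eqref{e-I} and $J\subset I$ is a non-empty open interval, then for $k$ large,
\[ck^n\leq\dim H^0_{b,J}(X,L^k)\leq Ck^n.\]
\end{thm}

Case (c) contains Theorem~\ref{t-Hsiao}, without $Y(0)$ and $Y(1)$. Case (a) says that every positive generalized Sasakian CR line bundle is big.

To state the second result, put
\begin{equation}\label{e-F}
F_t=\int_0^tf\circ\Phi^\tau d\tau,\qquad
\lambda_+=\lim_{t\to+\infty}\frac{\max F_t}t,\qquad
\lambda_-=\lim_{t\to+\infty}\frac{\min F_t}t.
\end{equation}
Since $F_{t+t'}=F_t+F_{t'}\circ\Phi^t$, the limits exist by subadditivity, and $\min F_t\leq\lambda_-t$ for $t>0$. A change of $h^L$ changes $F_t$ by a uniformly bounded function, so $\lambda_\pm$ do not depend on $h^L$.

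\begin{thm}\label{main2}
Let $X$ and $L$ be as in Theorem~\ref{main}, and let $h^L$ be semi-positive and positive at some point. If the Levi form is non-degenerate at some point, or if {\rm(c)} holds, then $\lambda_-=\lambda_+$. Whenever $\lambda_-=\lambda_+=\lambda$, we have $P(s-\frac{i\lambda}2)>0$ for $s\in I$, and for every interval $J\Subset I$,
\begin{equation}\label{e-RR}
\dim H^0_{b,J}(X,L^k)=\frac{k^n}{(2\pi)^n}\int_JP\Big(s-\frac{i\lambda}2\Big)ds+o(k^n).
\end{equation}
\end{thm}

In particular, in Theorem~\ref{t-Hsiao} the bound $\dim H^0_b(X,L^k)\geq ck^n$ holds for $k$ large with any $c<(2\pi)^{-n}\int_I\int_X\det(M^\phi+2s\cL)\,dv_Xds$. For isometric flows and invariant fiber metrics, \eqref{e-RR} is the formula of \cite{HL,HZ}.

\begin{rem}
We have not been able to decide whether Theorem~\ref{main} holds with none of (a)--(d). A counterexample would need $\lambda_-<\lambda_+$, a Levi form which is degenerate everywhere and has non-constant rank, the vanishing of every coefficient of $P$, and no closed orbit through a point where $h^L$ is positive. On the other hand, the interval in \eqref{e-I} cannot be allowed to depend on $x$ (see section 8.2).
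\end{rem}

\subsection{The outline of the proof of Theorem~\ref{main}}

The starting point is Hsiao's idea of integrating along the flow to get an operator which commutes with $\db_b$. We combine such an operator with the inverse of a non-self-adjoint elliptic operator, and compare traces on sections and on $(0,1)$ forms. The traces are computed by the scaling technique of \cite{Be,HM,H12}. This determines the eigenvalues of $A$ only when they are tested against holomorphic functions. If there were few eigenvalues over $J$, a Cauchy transform whose jump is a multiple of $P$ would extend across $J$. This gives (d). The argument is modelled on Sj\"ostrand's lower bounds for resonances~\cite{Sj}.

We then study the flow. Semi-positivity bounds the functions $\max F_t-F_t$ in $L^1$, and this leads to Theorem~\ref{main2}. A limit of their averages, analogous to a Green current in holomorphic dynamics~\cite{Sib}, produces an invariant analytic subset when $\lambda_-<\lambda_+$. From this we find a closed orbit when $h^L$ is positive. Blowing up the orbit makes $P$ non-zero, and (a) follows.

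Section 2 contains the local geometry. The operators are defined in section 3, and their traces are computed in section 4. Case (d) is proved in section 5. The flow is studied in section 6, the proofs are completed in section 7, and section 8 contains two examples.

\section{Canonical coordinates and the polynomial $P$}

By Baouendi, Rothschild and Treves~\cite{BRT}, each point of $X$ has \emph{canonical coordinates} $(z,\theta)\in B\times(-\epsilon,\epsilon)$, with $B$ a ball in $\C^{n-1}$. In them $T=\pr_\theta$, and $T^{1,0}X$ is spanned by $Z_j=\pr_{z_j}+i\varphi_{z_j}\pr_\theta$ for a real function $\varphi(z)$. Changes of canonical coordinates have the form $(z,\theta)\mapsto(H(z),\theta+G(z))$ with $H$ holomorphic. The function $w=\theta+i\varphi(z)$ is CR, $\db_b=\sum d\ol z_j\wedge\ol Z_j$, and
\begin{equation}\label{e-can}
\begin{gathered}
\omega_0=-d\theta+i(\pr\varphi-\db\varphi),\qquad
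[Z_j,\ol Z_l]=-2i\varphi_{z_j\ol z_l}T,\\
\cL(Z_j,\ol Z_l)=\varphi_{z_j\ol z_l},\qquad
M^\phi(Z_j,\ol Z_l)=\tfrac12(Z_j\ol Z_l+\ol Z_lZ_j)\phi.
\end{gathered}
\end{equation}
We define $M^v$ by the same formula for any real function or distribution $v$. Then $M^\theta=0$, and $M^v$ is the complex Hessian of $v$ if $v=v(z)$.

In a rigid frame, an element of $H^0_{b,\zeta}(X,L^k)$ is a finite sum
\begin{equation}\label{e-eig}
e^{ik\zeta w}\sum_jw^ju_j(z),\qquad u_j\text{ holomorphic}.
\end{equation}
Indeed, its product with $e^{-ik\zeta w}$ is a CR function which is polynomial in $\theta$. For an eigenvector of $A$ only the term $j=0$ occurs.

Given $p\in X$, we can choose canonical coordinates centered at $p$ and a rigid frame so that the $\pr_{z_j}$ form an orthonormal basis of $T^{1,0}_pX$ and
\begin{equation}\label{e-norm}
\varphi=\varphi_0(z)+O(|z|^3),\qquad
\phi=f(p)\theta+\psi_0(z)+O(|z||\theta|+\theta^2+|z|^3).
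\end{equation}
Here $\varphi_0$ and $\psi_0$ are the Hermitian forms $\cL_p$ and $M^\phi_p$. This is \cite[Proposition 3.2]{H12}, whose proof does not use rigidity. One makes an affine change of $z$, adds a pluriharmonic polynomial to $\theta$, and multiplies the frame by a holomorphic function of $z$. Starting from a finite atlas, all these changes can be made with bounds uniform in $p$.

Consider the global closed $2$-form $\Omega_\zeta=-i\,d\pr_b\phi-\zeta\,d\omega_0$. By \eqref{e-can} we have $\ol Z_lZ_j\phi=(M^\phi+if\cL)(Z_j,\ol Z_l)$. Hence, modulo $\omega_0$,
\[\Omega_\zeta\equiv i\sum_{j,l}\big(M^\phi+(2\zeta+if)\cL\big)(Z_j,\ol Z_l)\,dz_j\wedge d\ol z_l.\]
With the orientation $d\theta\wedge\bigwedge_j i\,dz_j\wedge d\ol z_j$, this gives
\begin{equation}\label{e-P2}
P(\zeta)=-\frac1{(n-1)!}\int_X\omega_0\wedge\Omega_\zeta^{n-1}.
\end{equation}

Let $\mathcal J$ be the ideal of forms locally generated by $dz_1,\ldots,dz_{n-1}$. It contains $d\omega_0$ and $\Omega_\zeta$, and every product of $n$ elements of $\mathcal J$ is zero. The next proof is the usual one for Bott's invariants of foliations.

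\begin{lem}\label{l-P}
The polynomial $P$ does not depend on $h^L$.
\end{lem}

\begin{proof}
For a second metric with weights $\phi'$ we have $\Omega'_\zeta-\Omega_\zeta=d\alpha$, where $\alpha=-i\pr_b(\phi'-\phi)\in\mathcal J$ is globally defined. Thus $(\Omega'_\zeta)^{n-1}-\Omega_\zeta^{n-1}=d(\alpha\wedge\Xi)$, where $\Xi$ is a sum of products of $n-2$ elements of $\mathcal J$. By Stokes' theorem the integral in \eqref{e-P2} changes by $\int_Xd\omega_0\wedge\alpha\wedge\Xi=0$.
\end{proof}

\begin{lem}\label{l-lin}
Assume \eqref{e-I}. Let $s\in I$, $\delta=\operatorname{dist}(s,\pr I)$ and $H=M^\phi_x+2s\cL_x$. If $h^L$ is not positive at $x$, then $\det(H+a\cL_x)=0$ for all $a\in\C$. If $h^L$ is positive at $x$, then $H>0$ and
\[\det(H+a\cL_x)=\det H\prod_{j=1}^{n-1}(1+a\alpha_j),\]
where the real numbers $\alpha_j$ have the signs of the Levi eigenvalues and $|\alpha_j|\leq\frac1{2\delta}$.
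\end{lem}

\begin{proof}
The forms $H\pm2\delta\cL_x$ are semi-positive, so a null vector of $H$ is a null vector of both, and hence of $\cL_x$. Therefore the kernel of $H$ is contained in that of $\cL_x$ and is the same for all $s\in I$. If it is zero, diagonalize $\cL_x$ with respect to $H$.
\end{proof}

\section{The operators $Q$ and $R$}

In sections 3 and 4 no positivity is assumed. We work with $L^k$-valued $(0,q)$ forms, $q=0,1$, and with the $L^2$ inner product given by $h^L$ and the fixed metric on $X$.

Since $T+T^*=kf+O(1)$ is an operator of order zero, we can write $A=A_1+iA_2$, where $A_1,A_2$ are formally self-adjoint and $\|A_2\|\leq C$. Put $\rho=\frac12\max|f|$. Fix $\Lambda\geq1+\rho^2$ such that $\Lambda\geq1+\|A_2\|^2$ for all $k$. For a parameter $\Gamma\geq1$ put
\[D=\frac\Gamma k\,\Box^{(q)}_{b,k}+A^2+\Lambda,\]
where $\Box^{(q)}_{b,k}=\db_b\db_b^{\,*}+\db_b^{\,*}\db_b$ is the Kohn Laplacian. The operator $D$ is elliptic. From $\re(A^2u\,|\,u)=\|A_1u\|^2-\|A_2u\|^2$ we get $\re(Du\,|\,u)\geq\|u\|^2$. Thus $D$ and $D^*$ are injective, so $D$ has an inverse $R$ of order $-2$, and $\|R\|\leq1$. The operator $R^n$ is Hilbert--Schmidt.

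Let $U_t$ be the pull-back by the lifted flow at time $t/k$. Then $\frac d{dt}U_t=iAU_t$, and so $\|U_t\|\leq e^{C|t|}$. For $\kappa\in C^\infty_0(\R)$ put
\[Q=\int\kappa(t)U_t\,dt,\qquad G(\zeta)=\int\kappa(t)e^{it\zeta}dt,\qquad r(\zeta)=\frac1{\zeta^2+\Lambda}.\]
We also allow $Q=\mathrm{Id}$, $G=1$. The operator $Q$ is a variant of the operators $Q^{(q)}_{M,k}$ of \cite{H12}. It contains no factor involving $h^L$, so it commutes with $\db_b$ for every metric. The operators $D$ and $R$ also commute with $\db_b$ on smooth sections, although they need not commute with $Q$.

We define the eigenvalue counting measure
\[\nu_k=k^{-n}\sum_{\zeta\in\C}\dim H^0_{b,\zeta}(X,L^k)\,\delta_\zeta.\]
It does not depend on $h^L$.

\begin{lem}\label{l-strip}
The measure $\nu_k$ is carried by $\{\lambda_-\leq-2\im\zeta\leq\lambda_+\}$.
\end{lem}

\begin{proof}
If $Au=\zeta u$ and $u\neq0$, then $|u|^2\circ\Phi^t=e^{-2kt\im\zeta-kF_t}|u|^2$. At a maximum point of $|u|$ this gives $-2t\im\zeta\leq\max F_t$ for all $t\in\R$. Let $t\to\pm\infty$ and use $\max F_{-t}=-\min F_t$.
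\end{proof}

\begin{lem}\label{l-trace}
The spaces $H^0_{b,\zeta}(X,L^k)$ are finite dimensional. Let $K^{(q)}=R^nQR^n$ on $(0,q)$ forms and let $g=Gr^{2n}$. Then
\[k^n\int|g|\,d\nu_k\leq\|K^{(0)}\|_1,\qquad
\Big|\Tr K^{(0)}-k^n\int g\,d\nu_k\Big|\leq\|K^{(1)}\|_1.\]
\end{lem}

\begin{proof}
For $\mu\neq0$, let $V^q_\mu$ be the generalized eigenspace of the trace class operator $K^{(q)}$. It is finite dimensional. It consists of smooth forms, because $K^{(q)}$ gains $4n$ derivatives. The operator $\db_b$ maps $V^0_\mu$ to $V^1_\mu$ with kernel $W_\mu=V^0_\mu\cap H^0_b(X,L^k)$. Hence
\begin{equation}\label{e-dim}
0\leq\dim V^0_\mu-\dim W_\mu\leq\dim V^1_\mu.
\end{equation}

The operators $A$, $Q$ and $R$ preserve $H^0_b(X,L^k)$. On this space $D=A^2+\Lambda$, so $A$ commutes there with $K^{(0)}$, and $K^{(0)}=g(A)$ on every finite dimensional $A$-invariant subspace. In particular $W_\mu$ is $A$-invariant, and
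\[W_\mu=\bigoplus_{g(\zeta)=\mu}H^0_{b,\zeta}(X,L^k).\]
Taking $Q=\mathrm{Id}$, for which $g$ has no zeros, we get the first assertion.

Lidskii's theorem and Weyl's inequality~\cite{Si} state that
\[\Tr K^{(q)}=\sum_\mu\mu\dim V^q_\mu,\qquad\sum_\mu|\mu|\dim V^q_\mu\leq\|K^{(q)}\|_1.\]
Together with \eqref{e-dim}, they give the two estimates.
\end{proof}

\section{The scaling technique}

Let $\R_{x,q}$ be the set of $s\in\R$ for which $M^\phi_x+2s\cL_x$ is non-degenerate and has exactly $q$ negative eigenvalues. Define a measure $\mu_q$ on $\C$ by
\[\int g\,d\mu_q=(2\pi)^{-n}\int_X\int_{\R_{x,q}}g\big(s-\tfrac i2f(x)\big)\,|\det(M^\phi_x+2s\cL_x)|\,ds\,dv_X(x).\]
The function $(1+|\zeta|)^{-4n}$ is integrable with respect to $\mu_q$.

\begin{prop}\label{p-scal}
On $(0,q)$ forms, $q=0,1$, we have
\begin{align*}
\lim_{\Gamma\to\infty}\lim_{k\to\infty}k^{-n}\Tr(R^nQR^n)&=\int Gr^{2n}\,d\mu_q,\\
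\lim_{\Gamma\to\infty}\lim_{k\to\infty}k^{-n}\|R^nQ\|_2^2&=\int|G|^2|r|^{2n}\,d\mu_q.
\end{align*}
\end{prop}

\begin{proof}
We keep $\Gamma$ fixed until Step 4.

\emph{Step 1. The model.} Fix $p\in X$, and take coordinates and a frame as in \eqref{e-norm}. Let $\mathcal H$ be the space of $(0,q)$ forms on $H_n=\C^{n-1}\times\R$ which are square integrable for $e^{-f(p)\theta-\psi_0}dv(z)d\theta$. Here the $d\ol z_j$ are orthonormal and $dv(z)$ is $2^{n-1}$ times Lebesgue measure. If a form $u$ on $X$ has coefficients $u_a$ near $p$, let $S_ku$ be the form with coefficients $k^{-n/2}u_a(z/\sqrt k,\theta/k)$. For a test form $\chi$ on $H_n$ and $k$ large, $S_k^{-1}\chi$ is a smooth form on $X$.

Under this scaling, $k\phi$ tends to $f(p)\theta+\psi_0$, the field $k^{-1/2}Z_j$ tends to $\pr_{z_j}+i(\varphi_0)_{z_j}\pr_\theta$, and $A$ becomes $-i\pr_\theta$. The coefficients of the metric tend to their values at $p$. Hence the coefficients of $S_kDS_k^{-1}$ converge, with all derivatives and locally uniformly, to those of the elliptic operator
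\[D_\infty=\Gamma\,\Box_\infty-\pr_\theta^2+\Lambda,\]
where $\Box_\infty$ is the Kohn Laplacian of the model. The same holds for the formal adjoints, and the bounds are uniform in $p$.

Write $\zeta=s-\frac i2f(p)$ and
\[u(z,\theta)=\frac1{2\pi}\int_\R e^{i\zeta(\theta+i\varphi_0(z))}\,\hat u(z,s)\,ds.\]
By Plancherel's theorem,
\[\|u\|^2_{\mathcal H}=\frac1{2\pi}\iint|\hat u|^2e^{-\psi_0-2s\varphi_0}dv(z)ds.\]
This transformation turns $-i\pr_\theta$ into $\zeta$. It turns $\Box_\infty$ into the $\db$-Laplacian $\Box_s$ on $\C^{n-1}$ with weight $\psi_0+2s\varphi_0$. Let $Q_\infty$ and $R_\infty$ be the bounded operators on $\mathcal H$ which correspond to $G(\zeta)$ and $(\Gamma\Box_s+\zeta^2+\Lambda)^{-1}$.

The operator $\Box_s$ is non-negative and essentially self-adjoint on test forms, and $\re(\zeta^2+\Lambda)\geq1+s^2$. Therefore, for $u\in\mathcal H$, the form $R_\infty u$ is the only distribution solution $v\in\mathcal H$ of $D_\infty v=u$. The same is true for the adjoints.

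\emph{Step 2. Weak convergence.} Write $u_k\rightharpoonup u$ if $\|u_k\|$ is bounded and $S_ku_k\to u$ weakly in $L^2_{\rm loc}(H_n)$. In this case $u\in\mathcal H$. For a bounded sequence, this convergence is equivalent to $(u_k\,|\,S_k^{-1}\chi)\to(u\,|\,\chi)_{\mathcal H}$ for all test forms $\chi$. We claim that
\begin{equation}\label{e-weak}
u_k\rightharpoonup u\ \Longrightarrow\ Wu_k\rightharpoonup W_\infty u
\qquad\text{for }W=Q,\ Q^*,\ R,\ R^*.
\end{equation}
Since $\kappa$ has compact support, for $k$ large we have $S_kQu_k=Q_\infty S_ku_k$ on any given compact set, and $QS_k^{-1}\chi=S_k^{-1}Q_\infty\chi$. This proves \eqref{e-weak} for $Q$ and $Q^*$. The sequence $Ru_k$ is bounded, and every weak limit $v$ of a subsequence lies in $\mathcal H$ and solves $D_\infty v=u$. Thus $v=R_\infty u$. The case of $R^*$ is the same.

Next, $\|D^jR^nu\|\leq\|u\|$ for $0\leq j\leq n$. Interior elliptic estimates for $S_kDS_k^{-1}$ then bound $S_kR^nu$ by $C\|u\|$ in the Sobolev space of order $2n$ on the unit ball. This space embeds compactly into the continuous functions. Hence
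\begin{equation}\label{e-pt}
|(R^nu)(p)|\leq Ck^{n/2}\|u\|,
\end{equation}
with $C$ independent of $p$, and
\begin{equation}\label{e-pt2}
u_k\rightharpoonup u\ \Longrightarrow\ k^{-n/2}(R^nu_k)(p)\to(R^n_\infty u)(0).
\end{equation}
Both statements also hold for $R^*$.

\emph{Step 3. The traces.} The two quantities in the proposition have the form $\Tr(R^nWB^*)$, with $(W,B)=(Q,(R^*)^n)$ or $(W,B)=(QQ^*,R^n)$. Define $\xi_{p,a}\in L^2$ by $(Bu)_a(p)=(u\,|\,\xi_{p,a})$. The formula for the trace of a product of two Hilbert--Schmidt operators gives
\[\Tr(R^nWB^*)=\int_X\sum_a(R^nW\xi_{p,a})_a(p)\,dv_X(p).\]
By \eqref{e-pt}, $\|\xi_{p,a}\|\leq Ck^{n/2}$, and the integrand is bounded by $Ck^n$.

Apply \eqref{e-pt2}, for $R$ or $R^*$, to $u_k=S_k^{-1}\chi$. We find $k^{-n/2}\xi_{p,a}\rightharpoonup\xi_a$, where $(B_\infty u)_a(0)=(u\,|\,\xi_a)_{\mathcal H}$. By \eqref{e-weak} and \eqref{e-pt2}, $k^{-n}$ times the integrand tends to $\sum_a(R^n_\infty W_\infty\xi_a)_a(0)$. This is the trace at the origin of the kernel of $R^n_\infty W_\infty B_\infty^*$.

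Let $m_{p,s}$ be the measure on $[0,\infty)$ given by the trace at the origin of the kernel of the spectral measure of $\Box_s$. By Step 1 and dominated convergence, the two limits as $k\to\infty$ are
\begin{equation}\label{e-lim}
\frac1{2\pi}\int_X\int_\R\int_{[0,\infty)}\Theta\;dm_{p,s}(E)\,ds\,dv_X(p),
\end{equation}
with
\[\Theta=\frac{G(\zeta)}{(\Gamma E+\zeta^2+\Lambda)^{2n}}\quad\text{and}\quad
\Theta=\frac{|G(\zeta)|^2}{|\Gamma E+\zeta^2+\Lambda|^{2n}}\]
respectively.

\emph{Step 4. The limit $\Gamma\to\infty$.} Let $a_1,\ldots,a_{n-1}$ be the eigenvalues of $M^\phi_p+2s\cL_p$. Mehler's formula (see \cite[section 1.6 and Appendix E]{MM}) gives
\[\int e^{-tE}dm_{p,s}(E)=(2\pi)^{1-n}\sum_{|\mathcal I|=q}\ \prod_{j\in\mathcal I}\frac{a_j}{e^{ta_j}-1}\prod_{j\notin\mathcal I}\frac{a_j}{1-e^{-ta_j}}.\]
Here $\mathcal I\subset\{1,\ldots,n-1\}$, and a factor with $a_j=0$ equals $1/t$.

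Each factor is at most $|a_j|+1/t$. Taking $t=1/E$ we get $m_{p,s}([0,E])\leq C(1+|s|+E)^{n-1}$. Letting $t\to\infty$, we see that $m_{p,s}(\{0\})$ equals $(2\pi)^{1-n}|a_1\cdots a_{n-1}|$ if $s\in\R_{p,q}$, and is zero otherwise. Finally, $|\Theta|\leq C(1+s^2+E)^{-2n}$ for all $\Gamma\geq1$, and $\Theta\to0$ as $\Gamma\to\infty$ when $E>0$. Dominated convergence in \eqref{e-lim} completes the proof.
\end{proof}

\section{The asymptotic behaviour of $\nu_k$}

In this section $J$ is a non-empty bounded open interval such that $M^\phi_x+2s\cL_x\geq0$ for all $x\in X$ and $s\in J$. Put
\[\Sigma=\{\zeta\in\C;\ \re\zeta\notin J,\ \min f\leq-2\im\zeta\leq\max f\}.\]
The measures $\nu_k$, $\mu_0$, $\mu_1$ are carried by the strip $S=\{|\im\zeta|\leq\rho\}$, and $\mu_1$ is carried by $\Sigma$. Let $\mathcal G$ be the space of functions which are holomorphic and rapidly decreasing in some strip $\{|\im\zeta|<\rho'\}$ with $\rho'>\rho$.

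\begin{thm}\label{t-trace}
There is a constant $C$ such that
\begin{equation}\label{e-up}
\int(1+|\zeta|)^{-4n}d\nu_k\leq C
\end{equation}
for $k$ large, and such that for every $g\in\mathcal G$,
\begin{equation}\label{e-tr}
\limsup_{k\to\infty}\Big|\int g\,d\nu_k-(2\pi)^{-n}\int_\R g(s)P(s)\,ds\Big|\leq C\|g\|_\Sigma.
\end{equation}
\end{thm}

\begin{proof}
On $S$, the function $|r|^{2n}$ is comparable to $(1+|\zeta|)^{-4n}$. Since $\|R^{2n}\|_1\leq\|R^n\|_2^2$, Lemma~\ref{l-trace} and Proposition~\ref{p-scal} with $Q=\mathrm{Id}$ give \eqref{e-up}.

Suppose first that $g=Gr^{2n}$, with $G$ as in section 3. We use Lemma~\ref{l-trace} and the bound $\|K^{(1)}\|_1\leq\|R^nQ\|_2\|R^n\|_2$. Neither $g$ nor $\nu_k$ depends on $\Gamma$. Letting $k\to\infty$ and then $\Gamma\to\infty$, we get
\begin{align*}
\limsup_{k\to\infty}\Big|\int g\,d\nu_k-\int g\,d\mu_0\Big|
&\leq\Big(\int|G|^2|r|^{2n}d\mu_1\Big)^{\frac12}\Big(\int|r|^{2n}d\mu_1\Big)^{\frac12}\\
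&\leq C\|g\|_\Sigma.
\end{align*}
If $s\in J$, then either $s\in\R_{x,0}$ or $\det(M^\phi_x+2s\cL_x)=0$. Hence $\int g\,d\mu_0$ differs by at most $C\|g\|_\Sigma$ from
\[(2\pi)^{-n}\int_X\int_\R g\big(s-\tfrac i2f(x)\big)\det(M^\phi_x+2s\cL_x)\,ds\,dv_X(x).\]
For each $x$, put $\zeta=s-\frac i2f(x)$ and move the line of integration to the real axis by Cauchy's theorem. By \eqref{e-P} the result is $(2\pi)^{-n}\int_\R gP\,ds$. This proves \eqref{e-tr} for such $g$, with $C$ independent of $\kappa$.

For a general $g\in\mathcal G$ put $G=(\zeta^2+\Lambda)^{2n}g\in\mathcal G$. Then $G(\zeta)=\int\kappa(t)e^{it\zeta}dt$, where $\kappa$ is smooth and, by a shift of contour, $\kappa(t)=O(e^{-\rho''|t|})$ for some $\rho''>\rho$. Cutting off $\kappa$, we approximate $g$ in the norm $\|\cdot\|_S$ by functions of the type already treated. In view of \eqref{e-up}, the estimate \eqref{e-tr} passes to the limit.
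\end{proof}

\begin{thm}\label{t-jump}
If $P\not\equiv0$, then $\dim H^0_{b,J}(X,L^k)\geq ck^n$ for $k$ large.
\end{thm}

\begin{proof}
Suppose not. Then $\nu_k(\{\re\zeta\in J\})\to0$ along a subsequence. By Lemma~\ref{l-strip} the rest of $\nu_k$ is carried by $\Sigma$. So \eqref{e-up} and \eqref{e-tr} give
\[\Big|\int_\R gP\,ds\Big|\leq C\|g\|_\Sigma\quad\text{for all }g\in\mathcal G.\]
By the Hahn--Banach and Riesz theorems, there is a finite complex measure $\sigma$ on $\Sigma$ with $\int_\R gP\,ds=\int g\,(1+|\zeta|)^{4n}d\sigma$. Taking $g(\zeta)=e^{-\zeta^2}/(\zeta-a)$, we obtain
\begin{equation}\label{e-Cauchy}
\int_\R\frac{e^{-s^2}P(s)}{s-a}\,ds=\int_\Sigma\frac{e^{-\zeta^2}(1+|\zeta|)^{4n}}{\zeta-a}\,d\sigma(\zeta),\qquad|\im a|>\rho.
\end{equation}

The right side is holomorphic outside $\Sigma'=\{\zeta\in S;\ \re\zeta\notin J\}$, and the left side is holomorphic outside $\R$. The two sets $\{\pm\im a>0\}\setminus\Sigma'$ are connected, so \eqref{e-Cauchy} holds on both of them. Hence the left side has no jump across $J$. By Plemelj's formula this jump is $2\pi i\,e^{-s^2}P(s)$. Thus $P=0$ on $J$, a contradiction.
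\end{proof}

\section{Averages along the flow}

In this section $h^L$ satisfies \eqref{e-I}. The functions $\phi+F_t$ are the weights of the pull-back of $h^L$ by the lifted flow. Hence
\begin{equation}\label{e-pull}
M^{\phi+F_t}=(\Phi^t)^*M^\phi,\qquad(\Phi^t)^*\cL=\cL,\qquad TF_t=f\circ\Phi^t-f.
\end{equation}
For $\tau>0$, let $h^L_\tau$ be the metric with weights
\begin{equation}\label{e-av}
\phi_\tau=\phi+\frac1\tau\int_0^\tau F_t\,dt,\qquad\text{so that}\quad T\phi_\tau=\frac{F_\tau}\tau.
\end{equation}
By \eqref{e-pull}, $h^L_\tau$ satisfies \eqref{e-I} with the same $I$. It is positive at $x$ if $h^L$ is positive at $\Phi^t(x)$ for some $t\in[0,\tau]$.

\begin{lem}\label{l-L1}
There is a constant $C$ such that $\int_X(\max F_t-F_t)\,dv_X\leq C$ for all $t\in\R$. Consequently, as $t\to+\infty$, we have $F_t/t\to\lambda_+$ and $F_{-t}/t\to-\lambda_-$ in $L^1(X)$.
\end{lem}

\begin{proof}
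By \eqref{e-can}, $\Delta v=\operatorname{tr}M^v+T^2v$ is a real elliptic operator without term of order zero. By \eqref{e-pull} and $M^\phi\geq0$,
\[\Delta F_t\geq-\operatorname{tr}M^\phi+(Tf)\circ\Phi^t-Tf\geq-C.\]
So $v=\max F_t-F_t$ is non-negative, vanishes somewhere, and satisfies $\Delta v\leq C$ uniformly in $t$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\int_Bv\,dv_X\leq C(\inf_Bv+1)$ on each small coordinate ball $B$. Cover $X$ by finitely many such balls. Starting from a ball which contains a zero of $v$, and using the connectedness of $X$, we bound the integral over each of them.
\end{proof}

We call a closed set $Z\subset X$ an \emph{invariant analytic subset} if, near each of its points, it has the form $Z'\times(-\epsilon,\epsilon)$ in canonical coordinates, with $Z'$ a complex analytic set.

\begin{prop}\label{p-equal}
We have $\lambda_-=\lambda_+$ in each of the following cases:
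\begin{itemize}
\item[(i)] the flow preserves an absolutely continuous probability measure $m$;
\item[(ii)] the only invariant analytic subsets are $\emptyset$ and $X$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The functions $F_{\pm t}/t$ are uniformly bounded, so the limits in Lemma~\ref{l-L1} also hold in $L^1(m)$. By invariance, $\int F_t\,dm=t\int f\,dm$ for all $t\in\R$. Hence $\lambda_+=\int f\,dm=\lambda_-$.

(ii) By Lemma~\ref{l-L1}, the functions
\[v_\tau=\frac1\tau\int_0^\tau(F_t-\max F_t)\,dt\leq0\]
are bounded in $L^1$. Let $v\leq0$ be their limit in the sense of distributions along a sequence $\tau\to\infty$. From \eqref{e-av} and Lemma~\ref{l-L1} we get
\begin{equation}\label{e-v}
M^{\phi+v}\geq0,\qquad Tv=\lambda_+-f.
\end{equation}
In canonical coordinates, $\phi+v-\lambda_+\theta$ is therefore independent of $\theta$ and has a semi-positive complex Hessian. So it is a locally integrable plurisubharmonic function $\psi(z)$.

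For such a function and any $N>0$, the points near which $e^{-N\psi}$ is not integrable form a nowhere dense analytic set. This is Bombieri's theorem; see \cite[section 4.4]{Ho}. Thus the points near which $e^{-Nv}$ is not integrable form a proper invariant analytic subset, which is empty by assumption. It follows that
\begin{equation}\label{e-vol}
\operatorname{vol}\{v\leq-a\}\leq C_Ne^{-Na}\quad\text{for all }N>0,\ a\in\R.
\end{equation}

By \eqref{e-v}, $v\circ\Phi^t=v+\lambda_+t-F_t$, and so $v\leq F_t-\lambda_+t$ almost everywhere. For $t>0$ choose $x_t$ with $F_t(x_t)\leq\lambda_-t$. The derivative of the flow grows at most exponentially, so $|dF_t|\leq Ce^{Ct}$. Hence, for $t$ large,
\[v\leq1-(\lambda_+-\lambda_-)t\]
almost everywhere on a ball around $x_t$ of volume at least $e^{-C't}$. Comparing with \eqref{e-vol} and letting $t\to\infty$, we get $N(\lambda_+-\lambda_-)\leq C'$ for every $N$. Therefore $\lambda_+=\lambda_-$.
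\end{proof}

\section{The proofs of Theorem~\ref{main} and Theorem~\ref{main2}}

\begin{proof}[Proof of Theorem~\ref{main2}]
If $h^L$ is rigid, then $\lambda_-=\lambda_+=f$. If the Levi form is non-degenerate somewhere, then $|\omega_0\wedge(d\omega_0)^{n-1}|$ is a non-zero, invariant, absolutely continuous measure. So the first assertion follows from Proposition~\ref{p-equal}(i).

Now assume $\lambda_-=\lambda_+=\lambda$. Then $T\phi_\tau=F_\tau/\tau$ tends to $\lambda$ uniformly. Replacing $h^L$ by $h^L_\tau$ changes neither $\nu_k$ nor $P$, and preserves the hypotheses. We may therefore assume that $\eta=\max|f-\lambda|$ is as small as we wish.

Let $s\in I$ and $H=M^\phi+2s\cL$. Then
\[P\Big(s-\frac{i\lambda}2\Big)=\int_X\det\big(H+i(f-\lambda)\cL\big)\,dv_X.\]
If $\eta$ is small compared with $\operatorname{dist}(s,\pr I)$, Lemma~\ref{l-lin} gives
\begin{equation}\label{e-pos}
\re P\Big(s-\frac{i\lambda}2\Big)\geq\frac12\int_X\det H\,dv_X>0.
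\end{equation}

Let $\chi\in C^\infty_0(I)$, and arrange that $\eta\leq\operatorname{dist}(\operatorname{supp}\chi,\pr I)$. We apply Theorem~\ref{t-trace}, for the interval $I$, to
\[g_N(\zeta)=\sqrt{\frac N\pi}\int\chi(s)\,e^{-N(\zeta+\frac{i\lambda}2-s)^2}ds.\]
For $\zeta\in\Sigma$ and $s\in\operatorname{supp}\chi$, the real part of $(\zeta+\frac{i\lambda}2-s)^2$ is at least $\frac34(\re\zeta-s)^2$. Hence $\|g_N\|_\Sigma\to0$ as $N\to\infty$. By Lemma~\ref{l-strip}, $\nu_k$ is carried by the line $\ell=\{\im\zeta=-\frac\lambda2\}$, and $\|g_N-\chi\circ\re\|_\ell\to0$. We move the integral of $g_NP$ in \eqref{e-tr} to $\ell$ and use \eqref{e-up}. Letting $N\to\infty$, we obtain
\[\lim_{k\to\infty}\int\chi(\re\zeta)\,d\nu_k=(2\pi)^{-n}\int\chi(s)P\Big(s-\frac{i\lambda}2\Big)ds.\]
This shows that $P(s-\frac{i\lambda}2)$ is real on $I$, and by \eqref{e-pos} it is positive. Approximating the characteristic function of $J$ from above and below gives \eqref{e-RR}.
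\end{proof}

For case (a) we need two more results.

\begin{prop}\label{p-orbit}
If $h^L$ is positive on $X$, then $T$ has a closed orbit.
\end{prop}

\begin{proof}
Choose a non-empty invariant analytic subset $Z$ of the smallest dimension. Its singular set is an invariant analytic subset of smaller dimension, so $Z$ is smooth. We may take $Z$ connected. If $\dim_\R Z=1$, then $Z$ is a closed orbit.

Suppose that $\dim_\R Z\geq3$. Then $Z$ is a compact generalized Sasakian CR manifold, with canonical coordinates obtained by restriction, and $h^L$ is positive on $L|_Z$. By minimality, $Z$ has no invariant analytic subsets other than $\emptyset$ and $Z$. Let $P_Z$ be the polynomial of $L|_Z$. We apply Proposition~\ref{p-equal}(ii) and Theorem~\ref{main2} to $Z$. They give a $k$ and a non-zero CR section $u$ of $L^k|_Z$ with
\[Au=\zeta u,\qquad\zeta=s-\tfrac{i\lambda}2,\qquad P_Z(\zeta)>0.\]

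Locally $u=e^{ik\zeta w}u_0(z)$, by \eqref{e-eig}. So the zero set of $u$ is an invariant analytic subset, and hence is empty. The metric on $L|_Z$ for which $|u|=1$ has weights
\[\phi'=\lambda\theta-2s\varphi+\tfrac1k\log|u_0|^2.\]
Thus $M^{\phi'}=-2s\cL$ and $T\phi'=\lambda$. Computing \eqref{e-P} with this metric gives $P_Z(\zeta)=0$, which contradicts Lemma~\ref{l-P}.
\end{proof}

\begin{prop}\label{p-blow}
Assume \eqref{e-I}, and suppose that $h^L$ is positive at a point of a closed orbit $\gamma$. Then for every non-empty open interval $J\Subset I$ we have $\dim H^0_{b,J}(X,L^k)\geq ck^n$ for $k$ large.
\end{prop}

\begin{proof}
Replacing $h^L$ by $h^L_\tau$, with $\tau$ the period of $\gamma$, we may assume that $h^L$ is positive on the closure of a neighborhood $U$ of $\gamma$.

\emph{Step 1. The blow-up.} Cover $\gamma$ by finitely many canonical charts $(z^\beta,\theta^\beta)$ in which $\gamma=\{z^\beta=0\}$, and blow up the origin in the variable $z^\beta$. The changes of coordinates lift to the blow-ups. We obtain a compact connected generalized Sasakian CR manifold $\widetilde X$ and an equivariant CR map $\pi:\widetilde X\to X$. The canonical charts of $\widetilde X$ have the functions $\varphi\circ\pi$ in place of $\varphi$. So its Levi form is $\pi^*\cL$ and its $1$-form is $\pi^*\omega_0$, which we still write $\omega_0$. The set $E=\pi^{-1}(\gamma)$ is a $\C\mathbb P^{n-2}$-bundle over $\gamma$.

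The local holomorphic equations $y(z)$ of $E$ are the rigid frames of a generalized Sasakian CR line bundle $\mathcal O(-E)$. Choose a smooth function $\varrho$ on $X$ which is positive off $\gamma$, equals $1$ outside a compact subset of $U$, and equals $\sum_\beta\chi_\beta|z^\beta|^2$ near $\gamma$, where $(\chi_\beta)$ is a partition of unity. Then
\[\psi=\log\frac{\varrho\circ\pi}{|y|^2}\]
are the weights of a smooth metric on $\mathcal O(-E)$. We have $M^\psi=0$ outside $\pi^{-1}(U)$, and $M^\psi$ restricts to a Fubini--Study form on each fiber of $E\to\gamma$.

For $s\in\ol J$, the form $\pi^*(M^\phi+2s\cL)$ is semi-positive. By Lemma~\ref{l-lin}, over $\ol U$ its kernel consists exactly of the vectors tangent to the fibers of $E\to\gamma$. By compactness, for all large $m\in\mathbb N$,
\[m\,\pi^*(M^\phi+2s\cL)+M^\psi\geq0\quad\text{on }\widetilde X,\quad s\in\ol J.\]
So $L_m=\pi^*L^m\otimes\mathcal O(-E)$ satisfies the hypothesis of section 5 for the interval $mJ$.

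\emph{Step 2. The polynomial of $L_m$.} Call it $P_m$, and put $\Omega^E=-i\,d\pr_b\psi\in\mathcal J$. By \eqref{e-P2}, $P_m(0)$ is a polynomial in $m$ with constant term
\[-\frac1{(n-1)!}\int_{\widetilde X}\omega_0\wedge(\Omega^E)^{n-1}.\]
Outside $E$ we have $\Omega^E=d\alpha$, where
\[\alpha=-i\pr_b\log(\varrho\circ\pi)=-i\Big(\frac{dy}y+\pr_b\psi\Big)\in\mathcal J.\]
The form $d\omega_0\wedge\alpha\wedge(\Omega^E)^{n-2}$ is a product of $n$ elements of $\mathcal J$, so it vanishes. Thus, outside $E$,
\[\omega_0\wedge(\Omega^E)^{n-1}=-d\big(\omega_0\wedge\alpha\wedge(\Omega^E)^{n-2}\big).\]
Apply Stokes' theorem on $\{\varrho\circ\pi\geq\epsilon\}$ and let $\epsilon\to0$. Only the term $dy/y$ contributes, and we get
\[\int_{\widetilde X}\omega_0\wedge(\Omega^E)^{n-1}=\pm2\pi\int_E\omega_0\wedge(\Omega^E)^{n-2}.\]
On $E$, the form $-\omega_0$ is the pull-back of $d\theta$ from $\gamma$, and $\Omega^E$ is positive on the fibers. So the last integral is not zero. Hence $P_m(0)\neq0$ for all large $m$.

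\emph{Step 3. Return to $X$.} Fix $m$ so large that Steps 1 and 2 apply to both $m$ and $m+1$. By Theorem~\ref{t-jump}, $\dim H^0_{b,mJ}(\widetilde X,L_m^k)\geq ck^n$ for $k$ large. An element of this space is a section of $\pi^*L^{mk}$ divisible by $y^k$. Holomorphic functions on the blow-up of a ball descend to the ball. So by \eqref{e-eig} the section descends to an element of $H^0_{b,J}(X,L^{mk})$. The same applies to $m+1$. Hence there is a $k_0$ such that for $k\geq k_0$,
\[\dim H^0_{b,J}(X,L^{mk})\geq ck^n,\qquad H^0_{b,J}(X,L^{(m+1)k})\neq0.\]

Every large $k$ can be written $k=mk'+(m+1)k''$ with $k_0\leq k''<k_0+m$. Choose an eigenvector $u$ of $T$ in $H^0_{b,J}(X,L^{(m+1)k''})$. By \eqref{e-eig} and connectedness, $u\neq0$ on a dense set. So multiplication by $u$ is injective. It maps $H^0_{b,J}(X,L^{mk'})$ into $H^0_{b,J}(X,L^k)$, because $J$ is convex. Since $k'$ is comparable to $k$, the proposition follows.
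\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound follows from \eqref{e-up}. For the lower bound we may assume $J\Subset I$. Case (a) follows from Propositions~\ref{p-orbit} and \ref{p-blow}. Case (c) and the first alternative in (b) follow from Theorem~\ref{main2}. Case (d) is Theorem~\ref{t-jump}.

It remains to treat a Levi form which has constant rank or is semi-definite of a fixed sign. Let $l$ be the largest rank of $\cL$ on the open set where $h^L$ is positive. Let $X'$ be the non-empty open subset of this set on which the rank is $l$. By Lemma~\ref{l-lin} with $s=0$, the coefficient of $\zeta^l$ in $P$ is
\[2^l\int_{X'}\det M^\phi\prod_{\alpha_j\neq0}\alpha_j\;dv_X.\]
In both cases the number of negative $\alpha_j$ is constant on $X'$; for constant rank this is because $X$ is connected. So the coefficient is not zero, and (d) holds.
\end{proof}

\section{Examples}

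\subsection{A positive line bundle without a rigid metric}

Let $(X_1,T_1)$ be a compact connected generalized Sasakian CR manifold, and let $L_1$ be a positive generalized Sasakian CR line bundle with $T_1\phi=0$. One can take the circle bundles over tori of \cite[section 9.2]{H12}. Put $X=X_1\times\C\mathbb P^1$ and $T=T_1+V$, where $V$ generates the flow $[\xi_0:\xi_1]\mapsto[\xi_0:e^t\xi_1]$.

Let $w$ be the local CR function of section 2 on $X_1$. The frames $\xi_0$ and $e^{-w}\xi_1$ make $\mathcal O(1)$ a generalized Sasakian CR line bundle over $(X,T)$. With the Fubini--Study metric on $\mathcal O(1)$, the bundle $L=L_1\otimes\mathcal O(1)$ is positive, and
\[f=\frac{2|\xi_1|^2}{|\xi_0|^2+|\xi_1|^2}.\]
Hence $\lambda_-=0$ and $\lambda_+=2$, and no metric on $L$ is rigid with respect to $T$. So case (a) of Theorem~\ref{main} cannot be reduced to the rigid case by changing the metric.

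\subsection{Positivity with a parameter depending on the point}

In \cite{H18}, a CR line bundle is called positive if for each $x$ there is an $s$ with $M^\phi_x+2s\cL_x>0$. We show that this condition cannot replace \eqref{e-I}.

Let $Y=\C\mathbb P^1\times\C\mathbb P^2\times\C\mathbb P^2$, and let $\Theta_1,\Theta_2,\Theta_3$ be the Fubini--Study curvature forms of the three hyperplane bundles. Choose a smooth real function $a$ on $\C\mathbb P^1$ such that $a$ has mean $0$ and $a^2$ has mean $2$. Choose an integer $m>\max|a|$. Then $N=\mathcal O(0,1,-1)$ and $L=\mathcal O(-1,m,m)$ have metrics with curvatures
\[\Theta_N=a\Theta_1+\Theta_2-\Theta_3,\qquad\Theta_L=(1-a^2)\Theta_1+m\Theta_2+m\Theta_3.\]

Let $X$ be the unit circle bundle of $N^*$, and pull $L$ back to $X$. The metric is rigid, and $2\cL=\Theta_N$ has at least two eigenvalues of each sign at every point. Moreover
\[M^\phi+2a\cL=\Theta_1+(m+a)\Theta_2+(m-a)\Theta_3>0.\]
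The Fourier components of a CR section of $L^k$ are holomorphic sections of the bundles $L^k\otimes N^j$, $j\in\mathbb Z$. These bundles have degree $-k$ on the first factor of $Y$. Therefore $H^0_b(X,L^k)=0$ for all $k\geq1$.

\end{document}
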